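# Noise in an ac biased interacting conductor. Survival of the non-stationary Aharonov-Bohm effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the noise of a periodically driven interacting conductor between free reservoirs. We assume only that the conductor loses memory of its initial state, a condition that can be tested on one finite time interval. We prove, without expanding in the interaction or in the tunneling, that at $T=0$ the current is then smooth in the dc voltage $V$, while the differential noise has perfectly sharp, non-negative steps at integer $eV/\hbar\Omega$. The heights are sums of squared Aharonov-Bohm amplitudes of the differential conductance. Interactions also allow weaker singularities at rational $eV/\hbar\Omega$, with exponents fixed by the Pauli principle. The condition is verified for Hubbard-type wires of any length: at all voltages for weak interaction, and for any interaction strength at large voltage or under a pulsed gate.

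---

Most interference effects in small conductors are smeared when electrons exchange energy with each other. Lesovik and Levitov [1] found an interference effect which is seen in the noise but not in the current. Under an ac bias of frequency $\Omega$ the low frequency noise $S_0(V)$ has cusps at $eV=n\hbar\Omega$, with strengths that depend on the phase of the transmission amplitude. Their calculation is for free electrons, and they left open what happens when the ac voltage drops over more than a phase breaking length. The aim of this letter is to establish the effect for interacting electrons, with no assumption about phase coherence inside the conductor.

The cusps have been observed [2], and the free theory now covers energy dependent scattering [3], diffusive wires at any frequency [4] and counting statistics [5]. With interactions, the driven noise has been found to lowest order in tunneling [6] and in the non-crossing and Hartree-Fock approximations [7]. The closest result concerns a dc biased Kondo dot. Müller *et al.* [8] found, to second order in the renormalized coupling, a kink at $\hbar\omega=eV$ which no relaxation rate broadens. Such a kink also occurs at the solvable Toulouse point [9], and they expected it to be generic for Kondo dots. The rigorous constructions of steady states in Refs. [10] are for weak interaction and do not address these singularities.

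The mechanism is simple. A conductor which forgets its past can correlate currents at distant times only through the incoming electrons. At $T=0$ their correlations decay as powers of time and oscillate at the two Fermi energies. Seen from afar, the current therefore acts as a polynomial in the incoming fields at the Fermi levels. The interactions determine its coefficients, but not the exponents or the frequencies. The difficulty is that the same slow correlations might prevent the conductor from forgetting quickly. We show that they do not: a sufficient loss of memory over one finite interval implies an exponential loss. From this we obtain the full long time expansion of the current correlator, and hence the singularities of the noise, Exprs. (13), (14) and (17), and the relation (19) to the conductance.

Let us specify the model, with $e=\hbar=1$. The conductor has $M$ fermion modes $c=(c_1,\dots,c_M)$. Its Hamiltonian $H(t)$ is any Hermitian, number conserving polynomial in $c,c^\dagger$, of period $2\pi/\Omega$ and smooth in $t$ and $V$. It is coupled to two wide band reservoirs with $N$ channels each, spin included. The incoming fields satisfy $\{\psi_a(t),\psi_b^\dagger(t')\}=\delta_{ab}\delta(t-t')$, and the Heisenberg equation is [11]
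$$\dot c=i[H,c]-\tfrac12ww^\dagger c-iw\psi(t).\tag{1}$$
The tunneling matrix $w(t)$ is smooth, periodic and independent of $V$. One solves (1) explicitly for $H=0$ and includes $H$ by a norm convergent Dyson series. The $c(t)$ are canonical Fermi operators. They are built from $c(s)$ and the fields in $[s,t]$, and they anticommute with all later fields.

The reservoirs have Fermi distributions $f(E-\mu_a)$ with $\mu_{L,R}=\pm V/2$. For $\tau=t-t'\ne0$,
$$\langle\psi_a^\dagger(t)\psi_b(t')\rangle=\delta_{ab}\int\frac{dE}{2\pi}f(E-\mu_a)e^{iE\tau}=\delta_{ab}e^{i\mu_a\tau}g(\tau),\qquad g(\tau)=\frac{T}{2i\sinh\pi T\tau}.\tag{2}$$
Note that $|g^{(j)}(\tau)|\le C_j|\tau|^{-j-1}$ uniformly in $T$. The conductor starts in the maximally mixed state at a time $t_0\to-\infty$. The current $I(t)$ is taken through a cross-section inside the conductor, so it is a bounded operator. Let $C(t,t')=\langle\!\langle I(t)I(t')\rangle\!\rangle$, and let $\bar C(\tau)$ be the average of $C(t'+\tau,t')$ over a period. The symmetrized noise is
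$$S_\omega=2\int d\tau\,\bar C(\tau)\cos\omega\tau .\tag{3}$$

Now let us say what it means to forget. Let $\mathcal A_s$ be the norm closed algebra generated by $c(s)$ and the fields arriving after $s$. It decreases as $s$ grows. Let $\chi_i(s)$ be the $4^M$ products of distinct Majorana operators of the conductor. Any $X\in\mathcal A_s$ can be written uniquely as $\sum_i\chi_i(s)F_i$, where the $F_i$ contain only fields and $\|F_i\|\le\|X\|$. Denote by $\mathcal E_sX$ the coefficient of $\chi=1$, which is the normalized trace over the conductor at time $s$. Then $(1-\mathcal E_s)X$ is the part of $X$ that depends on the state of the conductor at that time.

We say that the conductor *forgets* at the voltage $V_0$ if there are an interval $[s,s+\ell]$ and an even projector $\Pi$, built from finitely many incoming modes in that interval, such that at $T=0$
$$\langle1-\Pi\rangle<\epsilon,\qquad\|\Pi Z_i\Pi\|<\epsilon\ \text{ for all }i,\tag{4}$$
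where $Z_i=(1-\mathcal E_s)\chi_i(s+\ell)$ and $\epsilon=4^{-M-3}$. In words, for typical inputs the final state depends little on the initial one. By continuity (4) persists for $V$ near $V_0$ and for $T$ below some $T_0>0$. All estimates below are uniform in this region.

The condition holds, in particular, whenever $\langle Z_i^\dagger Z_i\rangle\to0$ as $\ell\to\infty$ (with $t_0=s$), however slowly. This is the usual premise of a scattering description, that late observables are functions of the incoming fields (compare Ref. [12]). Indeed, write $Z_i=\sum_j\chi_jZ_{ij}$. The positive operator $\sum Z_{ij}^\dagger Z_{ij}$ has a small mean. Approximate it with finitely many modes and take for $\Pi$ its spectral projector on small eigenvalues. Then (4) follows from Chebyshev's inequality.

We need two elementary tools. The first is Wick's theorem in exponential form [13]. If the covariance $\langle\psi_i^\dagger\psi_j\rangle$ of a Gaussian state is changed by $K_{ij}$, then for any even bounded $O$
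$$\langle O\rangle_{\rm new}=\langle e^{\Delta}O\rangle_{\rm old},\qquad\Delta O=\sum_{ij}K_{ij}\{[\psi_i,O],\psi_j^\dagger\},\qquad\|\Delta\|\le4\|K\|_1 .\tag{5}$$
The bound by the trace norm follows from the singular value decomposition of $K$, and it extends the identity from polynomials to their norm limits.

The second tool bounds this trace norm. Let $x$ range over an interval of length $\ell$, and $y$ over a set at distance $d$ from it. The identity $g(x-y)=g(x_0-y)+\int_{x_0}^xg'(z-y)\,dz$ is a decomposition into kernels of rank one. Therefore
$$\|g(x-y)\|_1\le\sqrt\ell\,\big(\|g\|_2+\ell\|g'\|_2\big),\tag{6}$$
with the $L^2$ norms taken over the range of $x-y$. At fixed $\ell$ this is $O(d^{-1/2})$. The phases in (2) do not change the trace norm.

The central estimate is the following. *Assume (4), and let $t_0\le s<u$. Let $X\in\mathcal A_u$, let $Y$ be built from $c(t_0)$ and the fields before $s$, and let $F,F'$ be products of at most $r$ field operators with arbitrary normalized wave functions. Then, for some $\gamma>0$,*
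$$\big|\langle F\,(X-\mathcal E_sX)\,Y\,F'\rangle\big|\le C_r\,e^{-\gamma(u-s)}\,\|X\|\,\|Y\| .\tag{7}$$

To prove it, place in $[s,u]$ as many copies $[s_j,s_j+\ell]$ of the interval in (4) as will fit at a spacing $\Lambda$, a large multiple of the period. Number these windows $j=1,\dots,\nu$ backwards in time, and let $\Pi_j$ be the translated projectors. We first show that many windows rarely fail together. For a set $\mathcal J$ of $b$ windows,
$$\langle Q_{\mathcal J}\rangle\le(3\epsilon)^b,\qquad Q_{\mathcal J}=\prod_{j\in\mathcal J}(1-\Pi_j).\tag{8}$$

Apply (5), taking the old state to be the product over the windows and $K$ to be the covariance between them. By (6), used for each window in turn, we can fix $\Lambda$ so that $\|K\|_1\le b\epsilon^2/10$ for every $\mathcal J$. Put $q_j=\langle1-\Pi_j\rangle$ and replace each factor of $Q_{\mathcal J}$ by $q_j+z(1-\Pi_j-q_j)$. The term $\Delta^l/l!$ then gives a polynomial in $z$ of degree at most $2l$, because a factor on which no commutator acts averages to $q_j$. On the circle $|z|=\epsilon$ this polynomial is bounded by $(2\epsilon)^b(0.4\,b\epsilon^2)^l/l!$. By the maximum principle its value at $z=1$ is at most $\epsilon^{-2l}$ times larger. The sum over $l$ is at most $(2e^{0.4}\epsilon)^b$, which proves (8).

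Next let $P_{\mathcal J}=Q_{\mathcal J}\prod_{j\notin\mathcal J}\Pi_j$. These projectors sum to one. Put $X_0=X$ and $X_j=(1-\mathcal E_{s_j})X$, so that $X_j=(1-\mathcal E_{s_j})X_{j-1}$. We estimate $P_{\mathcal J}X_\nu P_{\mathcal J'}$ one window at a time.

Let $X'$ be $X_{j-1}$ placed between the projectors of the first $j-1$ windows. It lies in $\mathcal A_{s_j+\ell}$, so $X'=\sum_i\chi_i(s_j+\ell)F_i$, where the $F_i$ commute with $\Pi_j$. Field operators can be taken out of $\mathcal E_{s_j}$. Hence $X_j$ between the same projectors equals $(1-\mathcal E_{s_j})X'=\sum_iZ_iF_i$. If $\Pi_j$ now stands on both sides, the norm is at most $4^M\epsilon\|X'\|=\|X'\|/64$. In the other three cases it is at most $2\|X'\|$. The last step, $X-\mathcal E_sX=(1-\mathcal E_s)X_\nu$, costs one more factor of 2.

It remains to weight these bounds. Represent the state by a vector $\Psi$, and put $\eta=\sqrt{3\epsilon}<0.11$. Split each wave function in $F'$ into its parts in the windows and the rest. Each resulting product commutes with all but at most $r$ factors of $Q_{\mathcal J}$. So (8) gives
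$$\|P_{\mathcal J}F'\Psi\|\le(\nu+1)^r\eta^{|\mathcal J|-r},$$
and the same holds for $F^\dagger$. Since $Y$ commutes with the projectors, the sum over $\mathcal J,\mathcal J'$ bounds the left side of (7) by
$$2(\nu+1)^{2r}\eta^{-2r}\left(\tfrac1{64}+4\eta+2\eta^2\right)^\nu\|X\|\,\|Y\|.$$
The bracket is less than $1/2$, and $\nu\ge(u-s)/\Lambda-2$. This proves (7).

The average $\langle\mathcal E_sX\rangle$ is the one obtained by starting the conductor at time $s$. Thus (7) shows that the limit $t_0\to-\infty$ exists and is approached exponentially.

The limit can also be differentiated in $V$. On an interval of length $L$ the $r$-th derivative of the covariance (2) has trace norm $O(L^r)$. Indeed, the first derivative is a superposition of the rank one kernels $e^{iE(x-y)}$ with finite total weight, and each further derivative brings a factor proportional to $x-y$. By (5) and the Dyson series, the $r$-th derivative of an average of currents, or of their commutators with fixed fields, is $O((1+L)^r)$ when the evolution lasts a time $L$. We combine this crude bound with the Landau-Kolmogorov inequality for supremum norms on a fixed interval of $V$,
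$$\|\partial_V^r\varphi\|\le C_r\big(\|\varphi\|^{1/2}\|\partial_V^{2r}\varphi\|^{1/2}+\|\varphi\|\big).\tag{9}$$
Take for $\varphi$ the change of an average when $t_0$ is moved back by one unit, and sum over these moves. All the derivatives converge. Hence *the mean current is infinitely differentiable in $V$, even at $T=0$*, and $\partial_V^rC(t,t')=O((1+|\tau|)^r)$.

Let us now find the correlator at large $\tau=t-t'>0$. Put $R=\ln^2\tau$ and $I_R(t)=\mathcal E_{t-R}I(t)$. We use (7) twice: with $X=I(t)I(t')$ to move the start to $t'-R$, and then with $X=I(t)$, $Y=I(t')$, $s=t-R$. This gives
$$C(t,t')=\langle\!\langle I_R(t)I_R(t')\rangle\!\rangle+O(e^{-\gamma R}).$$
The error is smaller than any power of $1/\tau$. The two operators on the right are bounded and contain only the free fields of two short, distant intervals.

Apply (5) once more, with $K$ the covariance between these intervals. Its kernel is $e^{i\mu_a(\tau+x-y)}g(\tau+x-y)$ with $x,y\in[-R,0]$, and $\|K\|_1=O(R/\tau)$ by (6). Expand $e^\Delta$ in $\Delta$, and $g$ in $x$ and $y$. The argument of (6) also bounds the Taylor remainder. So, if the terms decaying more slowly than $\tau^{-p}$ are kept, the error is $O((R/\tau)^p)$.

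To collect the terms, introduce the fields $\psi_{aj}=(\partial_t+i\mu_a)^j\psi_a$. Their contractions,
$$\langle\psi^\dagger_{aj}(t)\psi_{al}(t')\rangle=(-1)^le^{i\mu_a\tau}g^{(j+l)}(\tau),$$
are just the Taylor coefficients that occur. Each comes with an operation $\partial/\partial\psi_{aj}$ or $\partial/\partial\psi^\dagger_{aj}$ on each current. These are the graded commutators with $\int dx\,(x^j/j!)\,e^{-i\mu_ax}\psi_a^\dagger(t+x)$ and with its adjoint.

Let $A$ be a non-constant normal ordered product of distinct fields $\psi_{aj},\psi_{aj}^\dagger$. Its weight is $h_A=\sum(j+\frac12)$, summed over the factors. Let $D_A$ be the corresponding product of derivatives, ordered so that formally $D_AA=1$. Define
$$k_A(t)=\lim_{R\to\infty}\langle D_AI_R(t)\rangle=\sum_nk_{A,n}e^{-in\Omega t}.\tag{10}$$
The limit is reached exponentially, by (7) with the field insertions $F,F'$. It is periodic in $t$, continuous in $T$, and smooth in $V$ by (9). Charge conservation makes it vanish unless $A$ has equally many creation and annihilation operators.

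The expansion involves each current only through the numbers $\langle D_AI_R\rangle$. It is therefore the same as that given by Wick's theorem for the formal polynomial $\sum_Ak_AA$. Going one order further to remove the logarithms, we obtain for every $p$
$$C(t,t')=\sum_{h_A+h_B<p}k_A(t)\,\bar k_B(t')\,\langle A(t)B^\dagger(t')\rangle+O(|\tau|^{-p}).\tag{11}$$
The same formula holds for $\tau<0$, since $I_R(t)$ and $I_R(t')$ commute. The $r$-th derivative of the remainder in $V$ is $O(|\tau|^{r-p})$. To see this, expand to order $2p$ and apply (9) to what is left.

The terms of lowest weight are $A=\psi_a^\dagger\psi_b$, with the amplitudes
$$k_{ab}(t)=\iint_{-\infty}^{t}dx\,dy\;e^{i\mu_a(x-t)-i\mu_b(y-t)}\big\langle\{[\psi_a(x),I(t)],\psi_b^\dagger(y)\}\big\rangle,\tag{12}$$
understood as the limit (10). Thus
$$\bar C(\tau)=g^2(\tau)\sum_{a,b,n}|k_{ab,n}|^2e^{i(\mu_a-\mu_b-n\Omega)\tau}+O(|\tau|^{-3}).$$
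We insert this in (3) and use $\int(\cos x\tau-1)\,g^2(\tau)\,d\tau=[N_0(x)-2T]/4\pi$, where $N_0(x)=x\coth(x/2T)$. For $\omega$ in a bounded range the result is
$$S_\omega=\frac1{4\pi}\sum_{a,b}\sum_{|n|\le n_0}\sum_\pm|k_{ab,n}|^2\,N_0(\mu_a-\mu_b-n\Omega\pm\omega)+S^{\rm reg}_\omega .\tag{13}$$
Here $n_0$ is large enough that the omitted harmonics stay away from resonance.

*The first derivatives of $S^{\rm reg}_\omega$ in $V$ and $\omega$ are Hölder continuous with any exponent $\zeta<1$, uniformly for $0\le T\le T_0$.* Indeed, the region $|\tau|<1$ gives a smooth function. The omitted harmonics give a function with bounded second derivatives, their sum being controlled by Parseval's identity. In the remainder, the first and second derivatives of the integrand are $O(\tau^{-2})$ and $O(|\tau|^{-1})$. So a shift $\delta$ of $V$ or $\omega$ changes the first derivative by $O(|\delta|^\zeta|\tau|^{\zeta-2})$, which is integrable.

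In particular, at $T=0$ and $\omega=0$,
$$\frac{\partial S_0}{\partial V}=\frac1\pi\sum_{|n|\le n_0}\lambda_n\,{\rm sgn}(V-n\Omega)+\text{continuous},\qquad\lambda_n=\sum_{a\in L,\ b\in R}|k_{ab,n}|^2\ \ge0 .\tag{14}$$
The jump at $V=n\Omega$ is $2\lambda_n/\pi$, with $\lambda_n$ taken at that voltage. For free electrons and a short flight time, $k_{LR}(t)$ is the product of the transmission amplitude and the conjugate reflection amplitude, up to a sign. Summed over spin, (14) then becomes Expr. (5) of Ref. [1]. In general, inelastic scattering changes $\lambda_n$ and may add features of finite width to $S^{\rm reg}$. By (13), the step itself is rounded only by the temperature of the reservoirs.

The higher terms of (11) give singularities which have no free counterpart. Let $A$ transfer $m$ electrons from the right to the left. At $T=0$ the correlator $\langle AB^\dagger\rangle$ is a constant times $e^{imV\tau}(i\tau)^{-p}$, with the integer $p=h_A+h_B$. We have
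$$\int_{|\tau|>1}\frac{e^{ix\tau}\,d\tau}{(i\tau)^p}=\frac{\pi\,x^{p-1}\,{\rm sgn}\,x}{(p-1)!}+\text{an entire function of }x .\tag{15}$$
Away from $x=0$ all derivatives of the left side are bounded, so the sum over harmonics can be differentiated termwise. The remainder in (11) can be made as smooth as we wish. Therefore every derivative of $S_\omega$ is piecewise continuous, with jumps only where $mV-n\Omega\pm\omega=0$. There are no logarithms and no anomalous exponents.

The weight of $A$ is least when the lowest values of $j$ are filled, each value being available $N$ times on each side. For $m=qN+q'$ with $0\le q'<N$, the least weight is
$$h_m=Nq^2+q'(2q+1).\tag{16}$$
Different monomials of this weight differ in their channel content, so they are uncorrelated. For each of them Wick's theorem and the identity $\det[(j+l)!]=\prod_jj!^2$ give
$$\langle A(\tau)A^\dagger(0)\rangle=\frac{\beta_A\,e^{imV\tau}}{(i\tau)^{2h_m}},\qquad\beta_A=\prod\frac{j!^2}{2\pi}>0,$$
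the product running over the factors of $A$. The monomial $A^\dagger$ contributes equally to the noise.

Since $h_m$ increases with $m$, near a point $V/\Omega=n/m$ written in lowest terms we get
$$S_0=\text{polynomial}+\kappa\,|mV-n\Omega|^{2h_m-1}+O\big(|mV-n\Omega|^{2h_m}\big),$$
$$\kappa=\frac{4\pi}{(2h_m-1)!}\sum_A\beta_A|k_{A,n}|^2\ \ge0,\tag{17}$$
where the sum is over the monomials of least weight. For $m=1,2,3,\dots$ the exponents are $1,7,17,\dots$ for one spinless channel, and $1,3,9,\dots$ for one channel with spin.

Let us now verify (4) for a wire. Take a chain of two or more sites, with $N$ spin states $\sigma$ per site and nonvanishing nearest neighbor hoppings. The site potentials and the density-density interactions are arbitrary. All of them may be periodic in time, so the ac voltage can have any profile, but here they do not depend on $V$. The end sites are coupled to the reservoirs with nonvanishing amplitudes, and we number the sites from the right.

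Suppose first that the right reservoir is completely empty and the left one is completely full or completely empty. Averaging over the fields then gives an exact Lindblad equation [11,14]. Its jump operators on the right are proportional to $\mathcal Pc_{1\sigma}$, where the parity $\mathcal P$ of the conductor accounts for odd operators. The generator $H_{\rm eff}$ of the evolution without jumps consists of hopping and a function of the densities. We show that this equation relaxes, adapting a commutator argument known for boundary driven chains [15].

The support of the density matrix contains the image of any earlier support under the evolution without jumps, or with one jump. Its dimension thus never decreases. On an interval where the dimension is constant, the support is transported by $H_{\rm eff}$ and is invariant under the jumps. If it is invariant under $O(t)$ there, it is also invariant under $\dot O+i[H_{\rm eff},O]$. Starting from $\mathcal Pc_{1\sigma}$, we obtain for each site $x$ an operator that preserves the support,
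$$O_{x\sigma}=\xi_{x\sigma}\,\mathcal Pc_{x\sigma}+\sum_{y<x,\ \sigma'}(\cdots)\,c_{y\sigma'},\qquad\xi_{x\sigma}\ne0 .$$
These operators empty any nonzero vector site by site. So the support contains the empty state.

It follows that two solutions cannot keep orthogonal supports throughout a period. By compactness the evolution over a period strictly contracts the trace distance. Hence the field averages of all the $Z_i$ tend to zero as $\ell\to\infty$. This yields (4) in three cases.

(i) *Any interaction, large $V$.* Choose $\ell$ so that these averages are below $\epsilon/3$. Approximate each $Z_i$ within $\epsilon/3$ by a polynomial in $c(s),c^\dagger(s)$ and finitely many incoming modes. Let $\Pi$ project on the state in which the left modes are full and the right modes are empty. Placing the polynomial between two factors $\Pi$ takes its field average, so $\|\Pi Z_i\Pi\|<\epsilon$. The modes are fixed, and their spectral weight outside $(-V/2,V/2)$ vanishes as $V\to\infty$. Hence $\langle1-\Pi\rangle\to0$, and (4) holds for all $V$ above a finite threshold.

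(ii) *Any interaction, any given $V$, pulsed gate.* Suppose that once per period the wire is held static for a sufficiently long time, with all levels lifted by a gate. The lift only shifts the frequencies of the modes. If it is large enough they lie above both Fermi levels, and the same argument applies with both reservoirs empty. The rest of the cycle is arbitrary.

(iii) *Weak interaction, all $V$.* Without interaction $c(s+\ell)=\mathcal G\,c(s)+\text{fields}$, and the relaxation just proved implies $\mathcal G\to0$. So $\|Z_i\|\to0$, and (4) holds with $\Pi=1$. By the Dyson series it persists in a finite range of interaction strengths, independent of $V$.

A simple example shows that the fractional singularities do occur. Take a static wire with spin $1/2$ and real hoppings, perfectly transmitting at $E=0$, with an interaction $Un_\uparrow n_\downarrow$ on one site. As in Ref. [1], let a flux multiply $\psi_L$ by $e^{-i\alpha\sin\Omega t}$, where $\alpha=2\pi\Phi_a/\Phi_0$. For $m=2$ the only monomial of least weight is $A=\psi^\dagger_{L\uparrow}\psi_{R\uparrow}\psi^\dagger_{L\downarrow}\psi_{R\downarrow}$. By (9), with $U$ in place of $V$, the limit (10) can be differentiated in $U$.

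The first order current is $iU\int^tdt_1[n_\uparrow n_\downarrow(t_1),I(t)]$. At $2V=n\Omega$ we need its average over a period, so we may integrate over $t>t_1$ instead. The integral of $I$ is the final charge $Q$ to the right of the cross-section, minus that charge at $t_1$. The latter commutes with the interaction, which leaves $iU[n_\uparrow n_\downarrow,Q]$.

As $\Omega\to0$ at fixed $n$ and $\alpha$, the operator $Q$ counts the electrons incident from the left. The site operator becomes $u_Le^{-i\alpha\sin\Omega t}\psi_L+u_R\psi_R$, with $|u_{L,R}|^2=\pi\rho$, where $\rho$ is the local density of states per spin. The coefficient of $A$ is then $-2iU(\bar u_Lu_R)^2e^{2i\alpha\sin\Omega t}$. For odd $n$, to leading order in $U$ and $\Omega$, Expr. (17) gives
$$S_0^{\rm sing}=\frac\pi6\,U^2\rho^4\,J_n^2\!\left(\frac{4\pi\Phi_a}{\Phi_0}\right)|2V-n\Omega|^3 .\tag{18}$$
These singularities lie halfway between the usual cusps and oscillate twice as fast with the flux. They are the ac form of the pair backscattering known from dc noise [16].

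Finally, the heights $\lambda_n$ are exactly related to the ordinary Aharonov-Bohm effect. Before the channels $a\in L$ and $b\in R$ reach the conductor, mix them on a half transparent splitter:
$$\psi_a\to\frac{\psi_a+e^{-i\vartheta}\psi_b}{\sqrt2},\qquad\psi_b\to\frac{\psi_b-e^{i\vartheta}\psi_a}{\sqrt2},\qquad\vartheta=n\Omega t+\phi .$$
The splitter and the conductor form an interferometer with the enclosed phase $\vartheta$. The only part of the covariance that depends on $\phi$ is
$$\langle\psi_a^\dagger(x)\psi_b(y)\rangle=\frac{e^{i\phi}}2\int\frac{dE}{2\pi}\big[f(E-\mu_R)-f(E+n\Omega-\mu_L)\big]e^{i(E+n\Omega)x-iEy},$$
together with its conjugate.

At $V=n\Omega$ the splitter leaves the incoming state unchanged. The proof of (7) used only periodicity, (4) and (6), so it remains valid near this voltage. We may therefore differentiate the dc current by means of (5). At $T=0$ and $V=n\Omega$ the derivative of the last expression is $-(4\pi)^{-1}e^{i\phi}e^{i\mu_Lx-i\mu_Ry}$. Comparing with (12) and restoring units, we find the differential conductance
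$$G(\phi)=G_0-\frac{e^2}{h}\,{\rm Re}\big(e^{i\phi}k_{ab,n}\big).$$
If $G^{AB}_{ab}$ denotes the amplitude of this oscillation, then
$$\lambda_n=\sum_{a\in L,\ b\in R}\left(\frac{h}{e^2}\,G^{AB}_{ab}\right)^2 .\tag{19}$$
Both sides can be measured, and the relation holds far from equilibrium. For conductors that satisfy (4), it answers the question left open in Ref. [1]. Phase breaking reduces a step exactly as it reduces the square of an interference signal, and whatever remains of the step is sharp.

Some limitations should be stated. The reservoirs are free and have a wide band, so Luttinger liquid leads are not covered. We have verified (4) only in the cases (i)–(iii), and not, for example, for a static dot in the Kondo regime at low bias. We have not estimated $\gamma$, $T_0$ or the threshold voltage. The amplitudes (10) are given by convergent limits rather than in closed form, and some of them may be small or vanish.

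In summary, we have derived the singularities of the noise of a driven interacting conductor from a single condition on its loss of memory. The current is smooth, while the differential noise keeps sharp non-negative steps at $eV=n\hbar\Omega$, whose heights are fixed by Aharonov-Bohm oscillations of the conductance. All other singularities of $S_0$ lie at rational $eV/\hbar\Omega$, and their lowest allowed exponents depend only on the denominator and on the number of channels.

**References**

[1] G. B. Lesovik and L. S. Levitov, Phys. Rev. Lett. **72**, 538 (1994).

[2] R. J. Schoelkopf, A. A. Kozhevnikov, D. E. Prober and M. J. Rooks, Phys. Rev. Lett. **80**, 2437 (1998).

[3] M. H. Pedersen and M. Büttiker, Phys. Rev. B **58**, 12993 (1998); M. Moskalets and M. Büttiker, Phys. Rev. B **70**, 245305 (2004).

[4] A. V. Shytov, Phys. Rev. B **71**, 085301 (2005); D. Bagrets and F. Pistolesi, arXiv:cond-mat/0606775.

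[5] M. Vanević, Yu. V. Nazarov and W. Belzig, Phys. Rev. Lett. **99**, 076601 (2007); M. Tierz, arXiv:2604.05244.

[6] A. Crépieux, P. Devillard and T. Martin, arXiv:cond-mat/0309695; I. Safi, arXiv:2203.10657.

[7] B. H. Wu and J. C. Cao, arXiv:0906.5266; T. J. Suzuki and T. Kato, arXiv:1411.3520.

[8] S. Y. Müller, M. Pletyukhov, D. Schuricht and S. Andergassen, arXiv:1211.7072.

[9] A. Schiller and S. Hershfield, Phys. Rev. B **58**, 14978 (1998).

[10] J. Fröhlich, M. Merkli and D. Ueltschi, Ann. Henri Poincaré **4**, 897 (2003); H. D. Cornean, V. Moldoveanu and C.-A. Pillet, arXiv:1305.4410.

[11] D. Applebaum and R. L. Hudson, Commun. Math. Phys. **96**, 473 (1984); for the bosonic version, C. W. Gardiner and M. J. Collett, Phys. Rev. A **31**, 3761 (1985).

[12] B. Kümmerer and H. Maassen, Infin. Dimens. Anal. Quantum Probab. Relat. Top. **3**, 161 (2000).

[13] M. Salmhofer, *Renormalization: An Introduction* (Springer, 1999). The ordering of local operators by weight, used in (11), is familiar from equilibrium impurity theory: I. Affleck and A. W. W. Ludwig, Nucl. Phys. B **360**, 641 (1991).

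[14] S. A. Gurvitz and Ya. S. Prager, Phys. Rev. B **53**, 15932 (1996).

[15] T. Prosen, Phys. Scr. **86**, 058511 (2012).

[16] E. Sela, Y. Oreg, F. von Oppen and J. Koch, Phys. Rev. Lett. **97**, 086601 (2006); A. O. Gogolin and A. Komnik, Phys. Rev. Lett. **97**, 016602 (2006).
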